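# A ONE-DIMENSIONAL PROOF, AND A CORRECTION, OF THE SADDLEPOINT APPROXIMATION FOR STUDENT'S $T$-STATISTIC

Claude

*Autonomous unpublished manuscript*

Jing, Shao and Zhou [*Ann. Statist.* **32** (2004) 2679–2711] stated a saddlepoint approximation for Student's $t$-statistic with relative error $O(n^{-1})$ and no moment condition. We give a short proof, based on an exact arcsine identity that reduces the problem to sums of real i.i.d. variables. The proof also shows that the published statement needs a correction. Whenever the formula is defined, it holds if and only if the rate function has a single minimizer, and this can fail for a bounded symmetric distribution. We thus prove the formula in every case in which it is true, and we give its replacement in the others.

**1. Introduction.** Tail approximations of the type introduced by Lugannani and Rice (1980) are valued for their small relative error. Daniels and Young (1991) found one for Student's $t$-statistic when the squared observations have an exponential moment. Theorem 4.1 of Jing, Shao and Zhou (2004), hereafter JSZ, asserts that no moment condition is needed. Its proof expands a bivariate density, integrates it by successive Laplace approximations, and bounds the remainder by a large deviation theorem of Dembo and Shao (1998). It rests on nine auxiliary lemmas.

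Zhou and Jing (2006) went on to treat strongly nonlattice variables. More recently, Borovkov (2025) deduced the leading term, with relative error $o(1)$, from a general theorem of A. A. Borovkov and Mogulskii on exact multivariate large deviations. He assumes that the dominating point is unique and nondegenerate.

This paper has two purposes.

1. We give a self-contained proof with error $O(n^{-1})$. It needs no bivariate expansion, no large deviation theorem and no study of how the saddlepoint varies with the threshold.
2. We determine when the formula is true. *As printed, the theorem of JSZ is false*, because the minimizer that defines the saddlepoint need not be unique. Their central finding, that moments are unnecessary, is unaffected.

Several ingredients are borrowed. Writing the tail event as a union of events for ordinary sums is due to Shao (1997), as is the resulting exponent. Our compactness argument is that of Wald (1949), and Lemma A.1 follows Daniels (1954) and Bahadur and Ranga Rao (1960). The step that shortens the proof is to integrate over Shao's parameter against Abel's kernel $q_+^{-1/2}$, which reproduces the indicator of the event exactly. Related ideas are the mixture method of de la Peña, Klass and Lai (2004), and the asymptotic Abel inversion by which Jing, Liu, Wang and Zhou (2026) pass from univariate to multivariate moderate deviations.

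Sections 2 and 3 set out the problem and the notation. Section 4 states the theorem, Section 5 gives two examples, and Section 6 contains the proof. The Appendix holds a univariate estimate and one supplementary lemma.

**2. Formulation of the problem.** Let $X,X_1,X_2,\dots$ be i.i.d., and put $S_n=\sum_{i\le n}X_i$ and $V_n^2=\sum_{i\le n}X_i^2$. For fixed $0<b<1$ we study
$$P_n=P(S_n\ge b\sqrt n\,V_n).$$
For continuous $X$, this is the probability that Student's statistic is at least $b\{(n-1)/(1-b^2)\}^{1/2}$. Throughout we assume:

(C0) $P(X>0)>0$, and either $EX=0$ or $EX^2=\infty$.

(C1) $\iint|Ee^{i\xi X+i\eta X^2}|^\gamma\,d\xi\,d\eta<\infty$ for some $\gamma>1$.

These are the hypotheses of JSZ. They leave $P(X>0)>0$ tacit; without it, $P_n=0$.

Fix an integer $m\ge\gamma$. By Fourier inversion, $(S_n,V_n^2)$ has a bounded density $p_n$ for $n\ge m$. This is our only use of (C1). In particular, $X$ has no atoms, and $P(S_n=b\sqrt n\,V_n)=0$ for $n\ge m$.

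With $\Phi$ and $\phi$ the standard Normal distribution function and density, the approximation in question is
$$P_n=1-\Phi(\sqrt n\,w)-\frac{\phi(\sqrt n\,w)}{\sqrt n}\Big(\frac1w-\frac1v+O(n^{-1})\Big).\tag{2.1}$$
Implied constants may depend on $b$ and on the law of $X$.

**3. Notation and brief review.** We first recall $w$ and $v$. The convex function $K(s,t)=\log Ee^{sX+tX^2}$ is finite and smooth for $t<0$. Its Hessian $\Delta$ is a covariance matrix of $(X,X^2)$ under a tilted law, and is positive definite because $X$ has no atoms. Put
$$\Lambda(a)=\sup_{s,t}\{sa+ta^2/b^2-K(s,t)\},\qquad a>0.\tag{3.1}$$
If $a$ minimizes $\Lambda$ and $(s,t)$ solves
$$K_s(s,t)=a,\qquad K_t(s,t)=a^2/b^2,\qquad s+2ta/b^2=0,\tag{3.2}$$
then
$$w=\sqrt{2\Lambda(a)},\qquad v=v(a)=-t\,\{\Lambda''(a)\det\Delta(s,t)\}^{1/2}.$$

We shall work instead with the real variables
$$Y(c)=2cX-c^2X^2-b^2=1-b^2-(cX-1)^2,\qquad 0\le c<\infty,$$
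and $Y(\infty)=-\infty$. The sum of $n$ copies of $Y(c)$ is
$$Q_n(c)=2cS_n-c^2V_n^2-nb^2.$$
For $\lambda>0$, define
$$M(\lambda,c)=Ee^{\lambda Y(c)},\qquad L=\log M,\qquad \rho(c)=\inf_{\lambda>0}M(\lambda,c),\qquad G=-\log\rho.$$
Since $X\ne0$ a.s., the function $c\mapsto e^{\lambda Y(c)}$ is a.s. continuous on the compact space $[0,\infty]$. It is also bounded by $e^\lambda$, which is why no moments will be needed. Finally, let
$$\rho_*=\sup_c\rho(c),\qquad \mathcal C=\{c:\rho(c)=\rho_*\},\qquad D=\{c:P(Y(c)>0)>0\}.$$

**4. Main results.**

THEOREM 4.1. *Let $0<b<1$ and assume* (C0) *and* (C1). *Then $\Lambda$ attains a finite positive minimum. Near each minimizer $a$ it is smooth, and* (3.2) *has exactly one solution with $t<0$. Thus $w>0$ and $v(a)\ge0$ are well defined. Moreover:*

(i) *Let $a_0$ be a minimizer with $v=v(a_0)\ne0$, so that* (2.1) *is defined. Then* (2.1) *holds if and only if $a_0$ is the only minimizer.*

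(ii) *If $v(a)\neq0$ at every minimizer, then there are finitely many minimizers $a_1,\dots,a_k$, and* (2.1) *holds with $1/v$ replaced by $\sum_j1/v(a_j)$.*

Three remarks are in order.

1. Part (i) contains every instance in which the assertion of JSZ is true. Example 5.1 shows that it is not always true.
2. For any given law, the hypothesis of (ii) holds for almost every $b$ (Lemma A.2). We do not decide whether $v(a)=0$ can actually occur.
3. Proposition 6.3 gives $P_n$ with relative error $O(n^{-1})$ under (C0) and (C1) alone, for every $b\in(0,1)$ and whatever the minimizers are.

**5. Two examples.** We use Propositions 6.1 and 6.4 below. They show that $\rho$ is positive exactly on $D$, that the minimizers of $\Lambda$ are the points $b^2/c$ with $c\in\mathcal C$, and that $v>0$ exactly when $G''(c)>0$.

Note first that (C1) holds if $X$ has a bounded density $f$. In cylindrical coordinates about the diagonal of $R^3$, with angle $\alpha$, the volume element is $dS_3\,d(V_3^2)\,d\alpha/(2\sqrt3)$. So $(S_3,V_3^2)$ has a density bounded by $\pi\|f\|_\infty^3/\sqrt3$, and Plancherel's theorem gives (C1) with $\gamma=6$.

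EXAMPLE 5.1 (A counterexample). Take $b=\sqrt3/2$ and, for $0\le\theta\le1$, the density
$$f_\theta(x)=\frac{1-\theta}2\,1\{1\le|x|\le2\}+\frac\theta2\,1\{7\le|x|\le8\}.$$
Both (C0) and (C1) hold. Here $Y(c)>0$ means $1/2<cX<3/2$, so $\rho_\theta$ vanishes outside the disjoint intervals
$$I_1=[1/4,\,3/2],\qquad I_2=[1/16,\,3/14].$$

The function $\rho_\theta(c)$ is jointly continuous. Indeed, as an infimum of continuous functions it is upper semicontinuous, and hence continuous at its zeros. Where it is positive, $M_\lambda$ is negative at some $\lambda_1$ and positive at some $\lambda_2$. These signs persist nearby, so locally $\rho_\theta(c)$ is the minimum of a continuous function over the fixed interval $[\lambda_1,\lambda_2]$.

Therefore $R_j(\theta)=\max_{I_j}\rho_\theta$ is continuous. Since
$$R_1(0)>0=R_2(0),\qquad R_2(1)>0=R_1(1),$$
we have $R_1(\theta)=R_2(\theta)$ for some $\theta$. For this $\theta$, the set $\mathcal C$ meets both intervals, and $\Lambda$ has at least two minimizers. By Theorem 4.1(i), formula (2.1) is valid at none of them. No other solution of (3.2) can serve: by symmetry we may take $a>0$, and a nonminimizer gives the wrong exponential rate.

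Uniqueness is claimed in Lemma A.6 of JSZ. The gap is the first equality of their (A.15), which treats a maximizer in $a$ of an infimum over $t$ as a maximizer for one fixed $t$.

EXAMPLE 5.2 (Normal, Student and Cauchy laws). For these symmetric densities $f$, formula (2.1) holds as printed for every $b\in(0,1)$. In each case $xf'(x)$ is bounded and $h(x)=xf'(x)/f(x)$ is strictly decreasing on $[0,\infty)$. Fix $\lambda$ and put $k(u)=2e^{-\lambda(u^2+b^2)}\cosh(2\lambda u)$. Then
$$M=\int_0^\infty k(cx)f(x)\,dx,\qquad M_c=c^{-2}\int_0^\infty uk'(u)f(u/c)\,du.$$
The sign of $k'(u)$ is that of $\tanh(2\lambda u)-u$, and hence that of $u_0-u$ for some $u_0\ge0$. So, wherever $M_c=0$,
$$M_{cc}=-c^{-3}\int_0^\infty uk'(u)\{h(u/c)-h(u_0/c)\}f(u/c)\,du<0.$$
A critical point of $M(\lambda,\cdot)$ on $(0,\infty)$ is therefore its strict global maximum. Now let $c_0\in\mathcal C$ and let $\lambda_0$ minimize $M(\cdot,c_0)$. By (6.1), $M_c(\lambda_0,c_0)=0$ and $G''(c_0)\ge-L_{cc}(\lambda_0,c_0)>0$. Also $\rho(c)\le M(\lambda_0,c)<\rho_*$ for $c\ne c_0$, so Theorem 4.1(i) applies.

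**6. Proof of Theorem 4.1.** We begin with the exponent.

PROPOSITION 6.1. *The set $D$ is a nonempty open subset of $(0,\infty)$, and $\rho=0$ off $D$. For $c\in D$ we have $0<\rho(c)<1$, and $M(\cdot,c)$ has a unique minimizer $\lambda(c)>0$. The functions $\lambda(c)$, $\rho(c)$ and $\sigma^2(c):=L_{\lambda\lambda}(\lambda(c),c)>0$ are smooth on $D$. The set $\mathcal C$ is a nonempty compact subset of $D$.*

PROOF. The set $D$ is open by Fatou's lemma. It omits $0$ and $\infty$, and it contains $1/x$ for each $x>0$ in the support of $X$. Off $D$ we have $Y(c)<0$ a.s., since $X$ has no atoms, and letting $\lambda\to\infty$ gives $\rho(c)=0$.

For $c\in D$, the function $M(\cdot,c)$ is strictly convex and tends to $\infty$ at $\infty$. As $\lambda\downarrow0$ it tends to $1$, and its slope tends to $EY(c)$, which lies in $[-\infty,0)$ by (C0). This gives $\lambda(c)$ and $0<\rho(c)<1$. Since $L_{\lambda\lambda}$ is the variance of a nondegenerate law, the implicit function theorem applied to $L_\lambda=0$ gives smoothness.

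Finally, $\rho$ is an infimum of continuous functions on $[0,\infty]$. It is thus upper semicontinuous and attains its positive maximum on a compact set. $\square$

Differentiating $G(c)=-L(\lambda(c),c)$ and using $L_\lambda=0$, we obtain, at $(\lambda(c),c)$,
$$G'=-L_c,\qquad \sigma^2G''=L_{\lambda c}^2-L_{\lambda\lambda}L_{cc}=-\det\nabla^2L.\tag{6.1}$$

The next identity is the heart of the proof. Write $q_+^{-1/2}$ for $q^{-1/2}$ if $q>0$, and for $0$ otherwise.

PROPOSITION 6.2. *For every sample,*
$$1\{S_n>b\sqrt n\,V_n\}=\frac{b\sqrt n}{\pi}\int_0^\infty Q_n(c)_+^{-1/2}\,\frac{dc}c.\tag{6.2}$$

PROOF. The substitution $u=1/c$ turns the integral into $\int_0^\infty(2uS_n-V_n^2-nb^2u^2)_+^{-1/2}du$. If $S_n\le b\sqrt n\,V_n$, the integrand vanishes. Otherwise the quadratic equals $nb^2(u-u_1)(u_2-u)$ with $0<u_1<u_2$, and
$$\int_{u_1}^{u_2}\{(u-u_1)(u_2-u)\}^{-1/2}du=\pi.\qquad\square$$

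PROPOSITION 6.3. *If $U\subset D$ is a compact neighborhood of $\mathcal C$, then*
$$P_n=\{1+O(n^{-1})\}\,\frac b\pi\int_U\frac{\rho(c)^n}{c\,\sigma(c)\sqrt{2\lambda(c)}}\,dc.\tag{6.3}$$

PROOF. Let $A_n$ be the event that $Q_n(c)>0$ for some $c\notin U$. Restricting the integral in (6.2) to $U$ lowers the right side by at most $1$, and changes nothing off $A_n$. Hence, for $n\ge m$,
$$0\le P_n-\frac{b\sqrt n}\pi\int_UE\big[Q_n(c)_+^{-1/2}\big]\,\frac{dc}c\le P(A_n).\tag{6.4}$$

For each $c$ in the compact set $[0,\infty]\setminus\operatorname{int}U$, choose $\lambda$ with $M(\lambda,c)<\rho_*$. By bounded convergence, $c$ has an open neighborhood $W$ with
$$r_W:=E\sup_{c'\in W}e^{\lambda Y(c')}<\rho_*.$$
By Markov's inequality and independence, $Q_n$ is positive somewhere on $W$ with probability at most $r_W^n$. Finitely many such $W$ cover the compact set, so $P(A_n)=O(r^n)$ for some $r<\rho_*$.

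Now insert into (6.4) the univariate estimate of Lemma A.1,
$$E\big[Q_n(c)_+^{-1/2}\big]=\rho^n(2n\lambda\sigma^2)^{-1/2}\{1+O(n^{-1})\}.$$
The term $O(r^n)$ is absorbed in the relative error, because $\rho>(r+\rho_*)/2$ on some interval in $U$. $\square$

It remains to express the answer through $w$ and $v$.

PROPOSITION 6.4. *The minimizers of $\Lambda$ are the points $a=b^2/c$ with $c\in\mathcal C$. Near each of them $\Lambda$ is smooth, and the only solution of* (3.2) *with $t<0$ is $(2\lambda c,-\lambda c^2)$, where $\lambda=\lambda(c)$. Furthermore,*
$$e^{-w^2/2}=\rho_*,\qquad v(a)^2=\frac{\lambda c^2\sigma^2(c)\,G''(c)}{2b^2}.\tag{6.5}$$

PROOF. For any $\lambda,c>0$, put $a=b^2/c$ and $(s,t)=(2\lambda c,-\lambda c^2)$. Then $s+2ta/b^2=0$, and
$$L(\lambda,c)=K(s,t)-\lambda b^2,\qquad \lambda b^2=sa+ta^2/b^2.$$
Thus $\Lambda(b^2/c)\ge G(c)$ for all $c>0$.

Let $c\in\mathcal C$ and $\lambda=\lambda(c)$. Then $L_\lambda=L_c=0$, that is,
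$$2cK_s-c^2K_t=b^2,\qquad K_s=cK_t.$$
These give (3.2), whose solution with $t<0$ is unique by strict convexity. By concavity, $(s,t)$ attains the supremum in (3.1), so $\Lambda(a)=G(c)=-\log\rho_*$. This identifies the minimizers and $w$.

By the inverse function theorem, the first two equations of (3.2) can be solved smoothly for $(s,t)$ near $a$. Along this solution $\Lambda'=s+2ta/b^2$. Differentiating again and using $2a/b^2=2/c$, we get
$$\Lambda''(a)=2t/b^2+(1,2/c)\,\Delta^{-1}(1,2/c)^T.$$
Since $\sigma^2=4c^2K_{ss}-4c^3K_{st}+c^4K_{tt}$, the last term is $\sigma^2/(c^4\det\Delta)$. Hence
$$v^2=t^2\Lambda''(a)\det\Delta=\lambda^2\sigma^2-2\lambda^3c^6b^{-2}\det\Delta.\tag{6.6}$$
On the other hand, the chain rule and $K_s=cK_t=b^2/c$ give
$$\nabla^2L=B^T\Delta B-\begin{pmatrix}0&0\\0&2\lambda b^2/c^2\end{pmatrix},\qquad B=\begin{pmatrix}2c&2\lambda\\-c^2&-2\lambda c\end{pmatrix}.$$
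As $\det B=-2\lambda c^2$ and $L_{\lambda\lambda}=\sigma^2$, (6.1) yields
$$\sigma^2G''=2\lambda b^2\sigma^2/c^2-4\lambda^2c^4\det\Delta.$$
Multiply by $\lambda c^2/(2b^2)$ and compare with (6.6). $\square$

PROOF OF THEOREM 4.1. The opening assertions follow from Propositions 6.1 and 6.4. Since $1-\Phi(x)=\phi(x)\{x^{-1}+O(x^{-3})\}$ and $w>0$, formula (2.1) is equivalent to
$$P_n=\frac{\rho_*^n}{\sqrt{2\pi n}}\Big(\frac1v+O(n^{-1})\Big).\tag{6.7}$$

Let $c\in\mathcal C$ have $v(b^2/c)\ne0$, so that $G''(c)>0$. By Laplace's method and (6.5), a small interval about $c$ contributes to the right side of (6.3) the amount
$$\frac b\pi\,\frac{\rho_*^n}{c\sigma\sqrt{2\lambda}}\sqrt{\frac{2\pi}{nG''(c)}}\,\{1+O(n^{-1})\}=\frac{\rho_*^n}{\sqrt{2\pi n}}\Big(\frac1{v(b^2/c)}+O(n^{-1})\Big).$$
If every point of the compact set $\mathcal C$ is of this kind, then each is isolated and $\mathcal C$ is finite. Taking $U$ to be a union of such intervals proves (ii), and with it the "if" part of (i).

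Conversely, suppose that $v(a_0)\ne0$ and that $\mathcal C$ contains a point $c_1\ne b^2/a_0$. An interval about $b^2/a_0$ already contributes the right side of (6.7). Near $c_1$ we have $G(c)\le G(c_1)+C(c-c_1)^2$, so a disjoint interval about $c_1$ contributes at least $\varepsilon\rho_*^n/\sqrt n$ more, for some $\varepsilon>0$. Hence (6.7) fails. $\square$

## APPENDIX: TWO LEMMAS

LEMMA A.1. *Let $U\subset D$ be compact. Uniformly for $c\in U$, with $\lambda=\lambda(c)$, $\rho=\rho(c)$ and $\sigma=\sigma(c)$,*
$$E\big[Q_n(c)_+^{-1/2}\big]=\frac{\rho^n}{\sigma\sqrt{2\lambda n}}\{1+O(n^{-1})\}.$$

PROOF. On $U$, the quantities $c,\lambda,\rho,\sigma$ are bounded away from $0$ and $\infty$, and all constants below are uniform. Tilt the law of $Y(c)$ by the factor $e^{\lambda y}/\rho$. The tilted law has mean $0$ and variance $\sigma^2$. Its fourth moment is bounded, since $Y(c)\le1$. Let $\kappa$ be its third moment, $\psi$ its characteristic function, and $g_n$ the density of its $n$-fold convolution for $n\ge m$.

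We first bound $\psi$. The untilted density of $Q_m(c)$ at $q$ is
$$c^{-2}\int p_m\big(x,(2cx-mb^2-q)/c^2\big)\,dx.$$
As $S_m^2\le mV_m^2$, only those $x$ with $(cx-m)^2\le m(m-q)$ contribute. Thus $g_m(q)\le Ce^{\lambda q}(m-q)_+^{1/2}\le C_1$, and Plancherel's theorem gives $\int|\psi|^{2m}\le2\pi C_1$.

By Chebyshev's inequality, $g_m$ has mass at least $1/2$ in a fixed interval $[-R,R]$. For $|\xi|\ge\delta>0$ and any $\alpha$, the part of this interval where $\cos(\xi q-\alpha)>1-\eta$ has length at most $2(R/\pi+2/\delta)\arccos(1-\eta)$. For small $\eta=\eta(\delta)>0$ this is below $1/(4C_1)$, and then $|\psi(\xi)|^m\le1-\eta/4$. The two bounds show that $\int_{|\xi|\ge\delta}|\psi|^n$ is exponentially small for each $\delta>0$.

Now $\int_0^\infty q^{-1/2}e^{-zq}dq=\sqrt{\pi/z}$ for $\operatorname{Re}z>0$. So, for $n\ge2m$, Fourier inversion and Fubini's theorem give
$$E\big[Q_n(c)_+^{-1/2}\big]=\rho^n\int_0^\infty\frac{e^{-\lambda q}g_n(q)}{\sqrt q}\,dq=\frac{\rho^n}{2\sqrt{\pi\lambda}}\int_{-\infty}^\infty\frac{\psi(\xi)^n}{\sqrt{1+i\xi/\lambda}}\,d\xi.$$
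For $|\xi|\le\delta$ with $\delta$ small, $\log\psi(\xi)=-\sigma^2\xi^2/2-i\kappa\xi^3/6+O(\xi^4)$. Using $|e^z-1-z|\le|z|^2e^{|z|}$, we can write the last integrand there as
$$e^{-n\sigma^2\xi^2/2}\Big(1-\frac{in\kappa\xi^3}6-\frac{i\xi}{2\lambda}\Big)+O\big((\xi^2+n\xi^4+n^2\xi^6)\,e^{-n\sigma^2\xi^2/4}\big).$$
The odd terms integrate to zero. The whole integral is therefore $\sqrt{2\pi/(n\sigma^2)}+O(n^{-3/2})$, as required. $\square$

The last lemma supports Remark 2 only. It is not used in the proof of Theorem 4.1.

LEMMA A.2. *For Lebesgue almost every $b\in(0,1)$, we have $v(a)>0$ at every minimizer $a$.*

PROOF. The function $\ell(\lambda,c)=K(2\lambda c,-\lambda c^2)=L+\lambda b^2$ does not depend on $b$. If $v(a)=0$, then by (6.1) and (6.5) there is a point at which
$$\ell_c=0,\qquad \ell_\lambda=b^2,\qquad \det\nabla^2\ell=0.$$
Where $\nabla\ell_c\ne0$, the set $\{\ell_c=0\}$ is a smooth curve, and these equations make $b^2$ a critical value of $\ell_\lambda$ on that curve. Such values form a null set by Sard's theorem. It therefore suffices to show that $\ell_c$ and $\nabla\ell_c$ have only countably many common zeros.

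In the coordinates $(s,t)$, the function $ce^\ell\ell_c$ equals
$$H(s,t)=E\big[(sX+2tX^2)e^{sX+tX^2}\big].$$
This is entire in $s$, and it satisfies $H_t=H_{ss}$ and $H(0,t)<0$. At a common zero, $H(\cdot,t)$ thus vanishes to some finite order $j\ge2$. At that point the map $(\partial_s^{j-1}H,\partial_s^{j-2}H)$ vanishes, and by $H_t=H_{ss}$ its Jacobian determinant is $(\partial_s^jH)^2\ne0$. So the zeros of each order $j\ge2$ form a discrete set, and their union is countable. $\square$
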